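# Exact Sampling from Log-Concave Distributions with $\tilde O(d^3)$ Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangoubi and Vishnoi showed how to sample from a log-concave density $\pi\propto e^{-f}$ on a convex body, within infinity-distance $\varepsilon$, in time logarithmic in $1/\varepsilon$. Their bound is polynomial in the Lipschitz constant of $f$ and the radius of the body. They asked whether the Lipschitz assumption can be dropped and the dependence on the radius made polylogarithmic. We answer this affirmatively, with error zero. Given an evaluation oracle for a convex function on $\mathbb R^d$, our algorithm outputs a point with law exactly $\pi$ after $\tilde O(d^3)$ expected queries. All other parameters enter polylogarithmically. To our knowledge, this equals the best bound available in this model for constant total-variation error. The main new tool is a convergence criterion that can be tested from samples. It lets us verify a randomized rounding with error probability $e^{-\Omega(d\log d)}$ for the cost of computing one rounding, up to logarithmic factors.

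## 1 Introduction

Let $f:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ be convex. We consider the problem of sampling from $\pi\propto e^{-f}$ using only evaluations of $f$. A constraint $x\in K$ is expressed by setting $f=+\infty$ outside $K$.

Most algorithms guarantee that the output law $\nu$ is close to $\pi$ in total variation (TV). This does not preserve the pure differential privacy of the exponential mechanism [MT07]. For that purpose one bounds the infinity-distance
$$\mathrm d_\infty(\nu,\pi)=\inf\{\varepsilon\ge0:\ e^{-\varepsilon}\pi\le\nu\le e^{\varepsilon}\pi\}.$$
We study how much more this guarantee costs than a TV guarantee, including in the extreme case $\nu=\pi$.

**Related works.** The first infinity-distance samplers [HT10, BST14] take time polynomial in $1/\varepsilon$. Mangoubi and Vishnoi [MV22] treat an $L$-Lipschitz $f$ on a polytope with $m$ constraints, inner radius $r$ and outer radius $R$. Their main theorem uses
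$$O\Big((m^2d^3+m^2dL^2R^2)\big(LR+d\log\tfrac{Rd+LRd}{r\varepsilon}\big)\Big)$$
evaluations. Their method post-processes a sample with TV error $\delta$, where $\log(1/\delta)\gtrsim d+LR$. Faster TV samplers, such as the soft-threshold Dikin walk [MV23], can be substituted, but this requirement on $\delta$ remains.

Kook and Zhang [KZ25] and Kook and Vempala [KV25] obtain guarantees in Rényi-infinity divergence, which bounds $\nu/\pi$ from above. They need no Lipschitz assumption and use $\tilde O(d^3)$ queries on well-rounded inputs. Other inputs either incur a polynomial dependence on the radius or must first be rounded by a procedure that can fail.

For TV error, $\tilde O(d^{5/2})$ queries suffice in near-isotropic position [KV26]. In general position, the best bound we know with polylogarithmic dependence on $R/r$ is $\tilde O(d^3)$. It follows from the rounding algorithm of Liu, Peng, Stepin and Tang [LPST26], who also show that this cost is optimal for rounding. Vempala [Vem26] proves a nearly quadratic lower bound for sampling.

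Exact simulation by regeneration goes back to [AGT92]; see also [Wil00]. The closest antecedent of our conversion is the work of Lee, Doucet and Łatuszyński [LDL14], who apply Bernoulli factories to uniformly ergodic chains with an atom. Göbel, Liu, Manurangsi and Pappik [GLMP24] derive exact samplers from rapid mixing on finite spaces. We know of no earlier exact sampler with polynomial expected cost for a general convex body given by a membership oracle.

**Our contributions.** We give an exact sampler with $\tilde O(d^3)$ expected queries (Theorem 2.1), and an infinity-distance sampler that also has a worst-case bound (Theorem 2.2). Either one resolves the open problem in Section 7 of [MV22]. The proofs rest on a conversion to exact samples that needs no normalizing constant (Theorem 2.3) and on a testable convergence criterion (Theorem 2.4).

## 2 Results

Throughout, $d\ge2$ and $f$ is convex and lower semicontinuous, with finite infimum $f_*$. We are given $0<r\le R$ and $H\ge1$ such that
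$$B(0,r)\subseteq\{f\le f_*+H\},\qquad \{f\le f_*+1\}\subseteq B(0,R).\tag{1}$$
After a translation, every log-concave density satisfies (1) for some parameters. A query returns $f(x)$. We use exact real arithmetic with elementary functions, and exact uniform and Gaussian random numbers. The notation $\tilde O$ hides a fixed power of $\log(2dHR/r)$.

We use the following result.

> **Rounding** [LPST26, Theorem 4.1]. Let $g$ be closed and convex, and let $X$ have density $\propto e^{-g}$. Suppose $B(0,r)\subseteq\{g\le\inf g+3d\}$ and $\mathbb E|X|^2\le R^2$. With $d^3\,\mathrm{polylog}(dR/r)$ evaluations of $g$, one can compute $(T,z)$ such that, with probability at least $5/6$,
> $$\tfrac12I\preceq \mathrm{Cov}(TX)\preceq2I,\qquad |T(\mathbb EX-z)|\le\tfrac12.\tag{2}$$

By a *rounding algorithm* we mean any procedure that achieves (2) with probability at least $3/4$ within a fixed query budget.

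**Theorem 2.1 (Main result).** *Under (1), there is an algorithm that halts almost surely, outputs a point with law exactly $\pi\propto e^{-f}$, and makes $\tilde O(d^3)$ queries in expectation. More precisely, it uses in expectation $O(1)$ calls to a rounding algorithm, $\tilde O(d^3)$ further queries and $\tilde O(d^5)$ further arithmetic operations.*

**Theorem 2.2 (Bounded running time).** *Under (1), for every $\varepsilon\in(0,1)$ there is an algorithm whose output law satisfies $\mathrm d_\infty(\nu,\pi)\le\varepsilon$. It makes $\tau\cdot\tilde O(d^3)\log(2/\varepsilon)$ queries, where $\mathbb P(\tau>t)\le e^{-ct}$ for all integers $t\ge0$ and a universal $c>0$. Moreover, $\tau\le\tilde O(d)+O(\log(1/\varepsilon))$ always.*

In the setting of [MV22] one can take $H=1+2LR$. Since $m>d$, the bound there is at least of order $d^6+d^3L^3R^3$. Theorem 2.1 replaces it by $d^3$ times logarithmic factors and removes the error. It also covers arbitrary convex bodies, unbounded supports and non-Lipschitz potentials.

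The quoted rounding theorem counts queries. For a bound on total arithmetic, one can instead use the rounding of [LV06], with $\tilde O(d^4)$ queries and $O(d^2)$ operations per query. On a polytope this gives $\tilde O(md^5)$ operations besides the evaluations of $f$. The corresponding bound in [MV22] is at least of order $m^3d^{\omega+3}$, where $\omega$ is the matrix multiplication exponent.

**Theorem 2.3 (Converting constant-factor bounds to exact samples).** *Let $\pi$ be a probability measure on a set $K$, with one point of $K$ known, and let $\kappa\in(0,1)$. Suppose we can sample from the following.*

*(a) A $\pi$-invariant Markov kernel $Q$ on $K$ with $Q(x,\cdot)\ge\kappa\pi$ for all $x\in K$.*

*(b) A sub-probability measure $\mu$ with $\kappa\pi\le\mu\le2\pi$. The missing mass is reported as $\bot$.*

*(c) Laws $\mathbb F$ and $\mathbb B_x$, $x\in K$, on a space of paths $\omega$ with computable endpoint $\mathrm{end}(\omega)$ and weight $W(\omega)\ge0$. We require that $W>0$ exactly when $\mathrm{end}(\omega)\in K$, that $\mathrm{end}(\omega)=x$ under $\mathbb B_x$, and that for some unknown $Z>0$,*
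$$\int\pi(dx)\,\mathbb B_x(d\omega)=\frac{W(\omega)}Z\,\mathbb F(d\omega),\qquad \mathbb E_{\mathbb F}\min\{1,W/Z\}\ge\kappa .$$

*Then Algorithm 1 outputs a point with law exactly $\pi$ after $O(\kappa^{-4})$ expected calls to these samplers.*

For a measure $\lambda$ on $K$, write
$$a_\lambda(w)=\int\lambda(dy)\int\mathbb B_y(d\omega)\min\{1,w/W(\omega)\}.$$

> **Algorithm 1 (Exact converter).** Start at any $x\in K$ and repeat:
> 1. Draw $y\sim Q(x,\cdot)$, $\omega\sim\mathbb B_y$ and $\omega'\sim\mathbb F$. Put $w=W(\omega')$.
> 2. With probability $1-\min\{1,w/W(\omega)\}$, set $x\leftarrow y$ and begin the next iteration.
> 3. *Mark* this iteration with probability $\kappa a_\mu(w)/(4a_{Q(x,\cdot)}(w))$, as explained in Section 5.1. If this is the second marked iteration, output $x$ and halt.
> 4. Set $x\leftarrow\mathrm{end}(\omega')$.

The hardest requirement is the upper bound in (b), which we obtain from the next theorem. Let $\rho$ be a probability density on $\mathbb R^d$ such that $\log\rho$ is concave and Lipschitz. Put $q=\rho*N(0,I)$ and $\rho_y(x)\propto\rho(x)e^{-|x-y|^2/2}$. Given $x_0\in\mathbb R^d$ and $\eta\in(0,1)$, define
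$$Y_0\sim N(x_0,I),\qquad X_j\sim\rho_{Y_j},\qquad Y_{j+1}=(1-\eta)Y_j+\eta X_j+\sigma G_j.\tag{3}$$
Here $\sigma^2=2\eta-\eta^2$, and the $G_j$ are independent standard Gaussians. The law $q$ is stationary for $Y_j$. Let $u_j$ be the density of $Y_j$ relative to $q$, and let $\mathcal I_j=\mathbb E|\nabla\log u_j(Y_j)|^2$ be the relative Fisher information.

**Theorem 2.4 (Small second moments certify convergence).** *Let $J_0,J\ge0$ be integers. Suppose that $\Lambda\ge2+2\eta J_0$, $\eta\le1/(60\Lambda)$ and $J\le1/(4\eta^2)$. If*
$$\mathbb E\,X_jX_j^\top\preceq\eta^2I\qquad\text{for } J_0\le j\le J_0+J,\tag{4}$$
*then $\mathcal I_{J_0+J}\le e^{-\eta J/(2\Lambda)}\,\mathcal I_0$.*

Nothing is assumed about $x_0$ or the covariance of $\rho$. Condition (4) concerns only the simulated chain.

**Application to differentially private optimization.**

**Corollary 2.5.** *Let $B(0,r)\subseteq K\subseteq B(0,R)$ be a convex body. Let $F=\sum_{i=1}^nF_i$, where $F_i$ is a convex $L$-Lipschitz loss on $K$ determined by the $i$th data point. There is an algorithm whose output $\hat\theta$ is pure $\varepsilon$-differentially private and satisfies $\mathbb EF(\hat\theta)-\min_KF\le4dLR/\varepsilon$. It uses $d^3\,\mathrm{polylog}(d(1+\varepsilon n)R/r)$ membership queries and evaluations of $F$ in expectation.*

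The corresponding number of evaluations of $F$ in [MV22] grows cubically in $\varepsilon n$.

## 3 Proof overviews

**A potential without corners.** In rounded coordinates, we replace $f$ by a finite convex function $V$ whose increments are bounded by the gauge of a level set. A theorem of Bizeul and Klartag [BK25] shows that this gauge is small at a Gaussian vector. Hence a Gaussian step of size about $1/d$ per coordinate typically changes $V$ by $O(1)$, from every starting point. A Metropolis chain then mixes from every point of the domain in $\tilde O(d^3)$ steps. This gives (a).

**Certifying the coordinates.** We simulate $\tilde O(d)$ independent copies of (3), at $\tilde O(d^2)$ queries each, and inspect their second moments. If the rounding is wrong, Theorem 2.4 gives a fixed time and direction in which the second moment is large. The copies miss this with exponentially small probability. This gives (b).

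To prove Theorem 2.4, we split a gradient field into its mean and its fluctuation. Condition (4) contracts the mean. The Gaussian noise contracts the fluctuation at a rate set by the current Poincaré constant. Together these effects cancel the first-order growth of that constant, and the same splitting then contracts the Fisher information.

**Removing the error.** An annealing path from a Gaussian to the target, run in both directions, gives (c). Bounds (a) and (b) let us mark accepted proposals so that the law of a marked move does not depend on the current point. The state just before the second marked move has law $\pi$.

## 4 Challenges in using rounding for infinity-distance bounds

A rounding algorithm that fails with probability $\delta$ adds only $\delta$ to a TV error. Its effect on infinity-distance can be much larger. After a failure, the sampler may stay in a region of $\pi$-mass $e^{-\Omega(d)}$, where it creates a density ratio of $\delta e^{\Omega(d)}$. Making $\delta$ exponentially small by repetition takes $\Omega(d)$ roundings, and therefore about $d^4$ queries. Theorem 2.4 avoids this loss.

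An exponentially small failure probability is still not zero. We therefore construct $Q$, $\mathbb F$ and $\mathbb B_x$ so that the identities in Theorem 2.3 hold even for an incorrectly accepted rounding. Only the inequalities depend on its quality, and they have room to absorb rare failures.

## 5 Proofs of the theorems

**Notation and tools.** The letters $c,C$ denote positive universal constants, $G$ a standard Gaussian vector, and $C_P$ the Poincaré constant. For a random vector, $\|\cdot\|_2$ is its $L^2$ norm and $\mathrm{Var}$ is the sum of its coordinate variances. The gauge of a convex body $E$ with $0$ in its interior is $x\mapsto\inf\{t>0:x\in tE\}$.

* **(T1)** Standard facts [LV07, BGVV14; LPST26, Lemma 2.1]. Let $X$ have log-concave density $\propto e^{-g}$. Then $\mathbb Eg(X)\le\inf g+d$, the support contains $\mathbb EX+\mathrm{Cov}(X)^{1/2}B(0,1)$, and $\mathbb P(|X|>t\|X\|_2)\le2e^{-ct}$. A real log-concave $X$ satisfies $\mathbb EX^4\le C(\mathbb EX^2)^2$. If also $\mathbb P(|X|\le t)\ge1/4$, then $\mathbb EX^2\le Ct^2$.
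* **(T2)** [Kla23]. The Poincaré constant and the inverse squared Cheeger constant of a log-concave law are at most $C\log d\,\|\mathrm{Cov}\|_{\rm op}$.
* **(T3)** [BGL14]. If $\lambda$ is $1$-strongly log-concave, then $C_P(\lambda)\le1$ and $W_2^2(\nu,\lambda)\le2\,\mathrm{KL}(\nu\|\lambda)\le\mathbb E_\nu|\nabla\log\frac{d\nu}{d\lambda}|^2$.
* **(T4)** [BK25, Corollary 1.6]. If $X$ is centered and log-concave with identity covariance, then $\mathbb Ep(G)\le C\log d\cdot\mathbb Ep(X)$ for every gauge $p$.

### 5.1 Regeneration; proof of Theorem 2.3

**The marking coin.** Fix $x$ and $w>0$. Put $p_1=\kappa a_\mu(w)/4$ and $p_2=a_{Q(x,\cdot)}(w)>0$. A coin with either bias takes $O(1)$ sampler calls, counting $\bot$ as tails. By (a) and (b),
$$p_1\le\kappa a_\pi(w)/2\le p_2/2.$$

Repeatedly flip one of the two coins, chosen uniformly, until heads appears. It appears on the first coin with probability $t=p_1/(p_1+p_2)\le1/3$, after at most $2/p_2$ expected flips. Given the promise $t\le1/3$, the linear Bernoulli factory of [Hub16] produces a $2t$-coin from $O(1)$ expected $t$-coins.

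Now draw $k\ge1$ with probability $2^{-k}$, and report heads if $k$ independent $2t$-coins all show heads. The bias is $\sum_{k\ge1}t^k=p_1/p_2$, as required in line 3. The expected cost is $O(1/p_2)$ calls. Given $x$ and $\omega'$, line 3 is reached with probability $p_2$. Thus an iteration costs $O(1)$ expected calls from every $x$.

**Correctness.** Ignore halting and let $P$ be the kernel of one iteration. If $x\sim\pi$, then $\omega\sim(W/Z)\mathbb F$. The choice between $\omega$ and $\omega'$ is an independence Metropolis step for this law. Hence $\pi P=\pi$.

The probability that an iteration is marked and ends in a set $S$ is
$$\nu_0(S)=\tfrac\kappa4\,\mathbb E_{\mathbb F}\big[a_\mu(W)\,\mathbf 1\{\mathrm{end}\in S\}\big],$$
which does not depend on $x$. Let $\beta=\nu_0(K)$. Since
$$a_\pi(w)=\mathbb E_{\mathbb F}\min\{W,w\}/Z\ge\kappa\min\{1,w/Z\},$$
we have $\beta\ge\kappa^4/4$.

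Write $P(x,\cdot)=\nu_0+P'(x,\cdot)$, where $P'$ has total mass $1-\beta$. Iterating $\pi=\nu_0+\pi P'$ gives $\pi=\sum_{k\ge0}\nu_0P'^k$. The state after the first mark has law $\nu_0/\beta$. The output therefore has law $\sum_k\beta\,(\nu_0/\beta)P'^k=\pi$. The expected number of iterations is $2/\beta$. ∎

### 5.2 The convergence criterion; proof of Theorem 2.4

Applying a Poincaré inequality to the coordinates of a gradient, and treating its mean separately, is familiar from the Bochner method; see for example [Kla23]. Here we apply it to the evolving law of the chain. For Fisher information decay along the proximal sampler under strong log-concavity, see [Wib25].

Write $\bar\eta=1-\eta$ and $M_j=\bar\eta Y_j+\eta X_j$, so that $Y_{j+1}=M_j+\sigma G_j$. Let $A(y)=\mathrm{Cov}(\rho_y)$. By (T3), $A(y)\preceq I$.

**Step 1: bounds that do not use (4).** This step holds for any law of $Y_j$ with $C_P(Y_j)\le\Gamma$. For smooth $g$ with bounded gradient, let $k(y)=\int g(\bar\eta y+\eta x)\rho_y(dx)$. Differentiating gives
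$$\nabla k(Y_j)=\bar\eta\,\mathbb E[\nabla g(M_j)\mid Y_j]+\mathrm{Cov}(X_j,g(M_j)\mid Y_j).\tag{5}$$
By Cauchy–Schwarz and (T3),
$$|\mathrm{Cov}(X_j,g(M_j)\mid Y_j)|^2\le\mathrm{Var}(g(M_j)\mid Y_j)\le\eta^2\,\mathbb E[|\nabla g(M_j)|^2\mid Y_j].\tag{6}$$
Thus $\|\nabla k(Y_j)\|_2\le\|\nabla g(M_j)\|_2$. The law of total variance gives
$$\mathrm{Var}\,g(M_j)\le\eta^2\|\nabla g(M_j)\|_2^2+\Gamma\|\nabla k(Y_j)\|_2^2.\tag{7}$$
Consequently,
$$C_P(M_j)\le\Gamma+\eta^2,\qquad C_P(Y_{j+1})\le\Gamma+2\eta,\qquad C_P(X_j)\le\Gamma+1.\tag{8}$$
The last bound is the same computation with $\eta$ replaced by $1$.

Next let $g(v)=\mathbb E\phi(v+\sigma G)$. Gaussian integration by parts gives $\sigma^2|\nabla g(v)|^2\le\mathrm{Var}\,\phi(v+\sigma G)$. Therefore
$$\mathrm{Var}\,g(M_j)\le\frac{\Gamma+\eta^2}{\sigma^2}\big(\mathrm{Var}\,\phi(Y_{j+1})-\mathrm{Var}\,g(M_j)\big).$$
Rearranging, and extending to square-integrable $\phi$ by density,
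$$\mathrm{Var}\,\mathbb E[\phi(Y_{j+1})\mid M_j]\le\theta\,\mathrm{Var}\,\phi(Y_{j+1}),\qquad \theta=\frac{\Gamma+\eta^2}{\Gamma+2\eta}.\tag{9}$$
Since $Y_j\to M_j\to Y_{j+1}$ is Markov, (9) also holds when we condition on $Y_j$. Taking adjoints on mean-zero functions gives
$$\mathrm{Var}\,\mathbb E[\psi(Y_j)\mid Y_{j+1}]\le\theta\,\mathrm{Var}\,\psi(Y_j).\tag{10}$$
Note that $\theta\ge\bar\eta$ when $\Gamma\ge2$.

**Step 2: the Poincaré constant stays bounded.** Suppose (4) holds at time $j$ and $\Gamma\ge2$. Normalize $\|\nabla\phi(Y_{j+1})\|_2=1$, and define $g$ and $k$ from $\phi$ as above. Let
$$\mathbf m=\mathbb E\nabla g(M_j),\qquad a=|\mathbf m|,\qquad v^2=\mathrm{Var}\,\nabla g(M_j).$$
Applying (9) to each coordinate of $\nabla\phi$ gives $v^2\le\theta(1-a^2)$.

Write $g=\langle\mathbf m,\cdot\rangle+g_1$. The linear part contributes $\eta A(Y_j)\mathbf m$ to the covariance in (5). This has $L^2$ norm at most $\eta^2a$, because $\mathbb EA(Y_j)^2\preceq\mathbb EA(Y_j)\preceq\eta^2I$. By (6), the contribution of $g_1$ has norm at most $\eta v$. Hence
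$$\|\nabla k(Y_j)\|_2\le\bar\eta\sqrt{a^2+v^2}+\eta(\eta a+v).$$
By convexity of the square,
$$\|\nabla k(Y_j)\|_2^2\le\bar\eta a^2+v^2+\eta^3a^2+2\eta^2av\le\theta+2\eta^2 .$$
We also have $\Gamma\theta\le\Gamma-\sigma^2+2\eta^2$. The Gaussian Poincaré inequality and (7) now give
$$\mathrm{Var}\,\phi(Y_{j+1})\le\sigma^2+\eta^2+\Gamma(\theta+2\eta^2)\le\Gamma(1+4\eta^2).$$
By (8), $C_P(Y_{J_0})\le\Lambda$. So for $J_0\le j\le J_0+J$,
$$C_P(Y_j)\le\Lambda(1+4\eta^2)^J\le3\Lambda.$$

**Step 3: the Fisher information contracts.** In the stationary chain, given $X_j$, the vectors $Y_j-X_j$ and $Y_{j+1}-X_j$ are standard Gaussians with correlation $\bar\eta$. In particular, they are exchangeable. The actual law of $(Y_j,X_j,Y_{j+1})$ has density $u_j(Y_j)$ relative to the stationary law. With $\bar u(v)=\mathbb Eu_j(v+\sigma G)$, it follows that
$$u_{j+1}(y)=\int\bar u(\bar\eta y+\eta x)\rho_y(dx).$$
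It also follows that the law of $X_j$ given $Y_{j+1}=y$ is $\nu_y(dx)\propto\bar u(\bar\eta y+\eta x)\rho_y(dx)$. Since $\log q$ is Lipschitz, $u_0$ is positive, smooth and bounded with bounded gradient. The recursion preserves these properties.

Put $w_j=\nabla\log u_j(Y_j)$. Then
$$(\nabla\log\bar u)(\bar\eta Y_{j+1}+\eta X_j)=\mathbb E[w_j\mid X_j,Y_{j+1}].$$
Differentiating $u_{j+1}$ as in (5) gives
$$w_{j+1}=\bar\eta\,\bar w+D,\qquad \bar w=\mathbb E[w_j\mid Y_{j+1}],\qquad D=\mathbb E[X_j-X_{j+1}\mid Y_{j+1}].$$
The vector $D$ is the difference of the means of $\nu_y$ and $\rho_y$ at $y=Y_{j+1}$. By (T3),
$$\|D\|_2^2\le2\,\mathbb E\,\mathrm{KL}(\nu_{Y_{j+1}}\|\rho_{Y_{j+1}})\le\eta^2\mathcal I_j.\tag{11}$$
In particular, $\mathcal I_{j+1}\le\mathcal I_j$ for every $j$.

Now let $J_0\le j<J_0+J$ and take $\Gamma=3\Lambda$. Let $\lambda,\lambda'$ be the densities of $X_j,X_{j+1}$. By (11) and convexity of KL,
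$$\int(\sqrt\lambda-\sqrt{\lambda'})^2\le\mathrm{KL}(\lambda\|\lambda')\le\eta^2\mathcal I_j/2.$$
For a unit vector $u$, condition (4) gives $\int\langle x,u\rangle^2(\sqrt\lambda+\sqrt{\lambda'})^2\le4\eta^2$. By Cauchy–Schwarz, $|\mathbb ED|\le\sqrt2\,\eta^2\sqrt{\mathcal I_j}$.

Set $a=|\mathbb Ew_j|$ and $v^2=\mathrm{Var}\,\bar w$. By (10), $v^2\le\theta(\mathcal I_j-a^2)$. Moreover,
$$\mathbb E\langle\bar w,D\rangle\le a|\mathbb ED|+v\|D\|_2\le\sqrt2\,\eta^2\mathcal I_j+\tfrac\eta2(v^2+\mathcal I_j).$$
Expanding $\|\bar\eta\bar w+D\|_2^2$, we obtain
$$\mathcal I_{j+1}\le\bar\eta(\bar\eta a^2+v^2)+(\eta+3\eta^2)\mathcal I_j\le\big(1-\bar\eta(1-\theta)+3\eta^2\big)\mathcal I_j .$$
Here $\bar\eta(1-\theta)=\bar\eta\sigma^2/(3\Lambda+2\eta)\ge0.6\,\eta/\Lambda$, while $3\eta^2\le0.05\,\eta/\Lambda$. Thus $\mathcal I_{j+1}\le(1-\eta/(2\Lambda))\mathcal I_j$, and the theorem follows. ∎

### 5.3 Reducing to a standard instance

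We first find an approximate minimizer deterministically, so that this step contributes no failure probability. The nested scales in the proof are a finite-precision form of lexicographic differentiation [Nes05].

**Lemma 5.1.** *Under (1), a deterministic algorithm finds $x_*$ with $f(x_*)\le f_*+1$ using $\tilde O(d^3)$ queries.*

**Proof.** Let $n=d+1$, $R'=4R/r$, and
$$E=\{(x,t):\ |x|\le R/r,\ \ (f(rx)-f(0))/H-2\le t\le1\}.$$
Then $B(0,1)\subseteq E\subseteq B(0,R')$, so the gauge $p$ of $E$ is $1$-Lipschitz. Let $w_*$ minimize $t$ on $E$, with value $t_*\ge-3$. It suffices to find a point of $E$ with $t\le t_*+1/H$. Put $\delta=1/(8H)$. On the ball $B_*=B((1-2\delta)w_*,\delta)$ we have $p\le1-\delta$ and $t<t_*+1/H$.

*Approximate subgradients.* Let $w\in[-R',R']^n$ and $\zeta=\delta/(4nR')$. We construct $g\in\mathbb R^n$ and balls $B(w,\zeta)=B_0\supseteq\dots\supseteq B_n$ such that every subgradient of $p$ on $B_i$ has $i$th coordinate within $\zeta$ of $g_i$.

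Take the middle half of the diameter of $B_{i-1}$ parallel to $e_i$. Divide it into $M+1$ cells of equal length $l$, where $M\in[20/\zeta,40/\zeta)$ is a power of two. When needed, compute the secant slope of $p$ on a cell to accuracy $\zeta/20$. The first and last computed slopes differ by at most $3$. Binary search therefore finds adjacent cells whose computed slopes increase by at most $3/M$. Their true slopes differ by at most $\zeta/4$.

Let $g_i$ be one of these two computed slopes. Let $B_i$ have radius $\zeta l/8$ about the common endpoint of the cells. At any point of $B_i$, the backward and forward difference quotients with step $l$ are within $\zeta/4$ of the respective true slopes. By convexity they bracket the $i$th coordinate of every subgradient, as required.

The radii shrink by a factor $\Theta(\zeta^2)$ each time. So we need $O(n\log(1/\zeta))$ values of $p$, each to accuracy $\zeta^{O(n)}$. Bisection computes all of them with $\tilde O(n^2)$ queries. Using a subgradient at a point of $B_n$, we get
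$$p(w')\ge p(w)+\langle g,w'-w\rangle-\delta\qquad\text{for all } w'\in[-R',R']^n.$$

*Cutting planes.* Vaidya's deterministic method [Vai96] chooses points $w$ in this box and receives a halfspace through each. After $O(n\log(nR'/\delta))$ cuts and $\tilde O(n^4)$ operations, the part of the box lying in all the halfspaces contains no ball of radius $\delta$.

If $w\notin E$, we return $\{w':\langle g,w'-w\rangle\le0\}$, which contains $B_*$. If $w\in E$, we record $w$ and return $\{t\le t(w)\}$, which contains $B_*$ unless $t(w)<t_*+1/H$. Some cut must exclude part of $B_*$. Hence the best recorded point works. ∎

By convexity, $f\le f_*+2$ on the ball of radius $r/H$ about $(1-1/H)x_*$. Map this ball to $B(0,1)$, and replace $f$ by $f-f(x_*)+1$. Now $f\ge0$ everywhere, $f\le3$ on $B(0,1)$, and $\{f\le f_*+1\}\subseteq B(0,R_1)$ with $R_1=2RH/r$. Convexity along rays from a minimizer gives $f(x)\ge|x|/(2R_1)-3/2$.

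Put $D_0=8+2d\log(4dR_1)$ and $K=\{f\le D_0\}$. Let $\pi_K$ be $\pi$ conditioned on $K$.

**Lemma 5.2 (Restoring the tail).** *There is a randomized map, using two queries, that sends $x\sim\pi_K$ either to $\bot$ or to a point. The point has sub-probability law $\pi/(2\pi(K))$.*

**Proof.** Let $v_d=\mathrm{vol}\,B(0,1)$ and let $g(y)=e^{-|y|/(4R_1)}/(d!\,v_d(4R_1)^d)$, a probability density. For $y\notin K$,
$$e^{-f(y)}\le e^{-D_0/2}e^{3/4-|y|/(4R_1)}\le e^{-3}v_d\,g(y).$$
With probability $1/2$, output $x$. Otherwise continue with probability $\mathbf 1\{|x|\le1\}e^{f(x)-3}$, draw $y\sim g$, and output $y$ with probability $\mathbf 1\{y\notin K\}e^{3-f(y)}/(v_dg(y))$. In all other cases output $\bot$. Both on and off $K$, the output density is $e^{-f}/(2\int_Ke^{-f})$. ∎

**Setting the parameters.** Until Section 5.7, we set $f=+\infty$ outside $K$ and write $\pi$ for $\pi_K$. Choose an even integer $\ell=O(\log(2dHR/r))$ with $\ell\ge\log d$ such that
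$$B(0,1)\subseteq K\subseteq B(0,e^\ell),\qquad 0\le f\le d\ell\ \text{ on }K,\qquad f\le3\ \text{ on }B(0,1).\tag{12}$$
Fix large universal constants $C_0$ and then $C_1$. Take $\ell$ larger than a sufficiently large constant depending on them. Set
$$b=C_0d,\quad \xi=10^{-3},\quad \eta=\ell^{-4},\quad s=\eta^{-4},\quad N=d\eta^{-4},\quad J_0=\ell^6,\quad J=\ell^8/4.$$

### 5.4 Extending the potential

A *frame* is a system of coordinates $x=z+Sy$, with $S$ invertible and $z\in K$. Put $h(y)=f(z+Sy)-f(z)$ and $\mathcal C=\{h\le b\}$. We require every frame to satisfy the directly checkable conditions

* **(F1)** $f(z)\le b$, $\ \|S^{-1}\|_{\rm op}\le e^{3\ell}$, and $\pm e_i\in\mathcal C$ for all $i$.

In frame coordinates we identify $\pi$ with the law $\propto e^{-h}$, and $K$ with its support. Then $K\subseteq B(0,2e^{4\ell})$. Let $p$ be the gauge of $\mathcal C$, and define
$$\Psi(y,\lambda)=\lambda h(y/\lambda)+4b(\lambda-1),\qquad V(y)=\inf_{\lambda\ge1}\Psi(y,\lambda),\qquad\pi_V\propto e^{-V}.$$
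For uniform distributions this is a gauge penalty, of the kind used in [AK91, BST14]. A frame is *good* if it also satisfies

* **(F2)** $\mathbb P(G\in\mathcal C)\ge0.9$;
* **(F3)** $\mathbb E_{\pi_V}yy^\top\preceq s^2I$.

**Lemma 5.3.** *In every frame, $V$ is finite and convex, $V(0)=0$, $-b\le V\le h$, and*
$$V(y+v)\le V(y)+5b\,p(v),\qquad\int e^{-V}\le2\int e^{-h}.$$
*For $\delta\in(0,1)$, a number in $[V(y),V(y)+\delta]$ can be computed deterministically with $O(\log(d(2+|y|)/\delta))$ queries. If (F2) holds, then $B(0,1)\subseteq\mathcal C$, $V$ is $5b$-Lipschitz, and*
$$\mathbb P(p(G)>1+u)\le e^{-u^2/2}\qquad(u\ge0).\tag{13}$$

**Proof.** The function $\Psi$ is jointly convex, so $V$ is convex. Since $h\ge-b$, we have $\Psi\ge3b\lambda-4b\ge-b$. The claims $V\le h$ and $V(0)=0$ are immediate. For $w\in\mathcal C$ and $t>0$, convexity of $h$ gives
$$\Psi(y+tw,\lambda+t)\le\Psi(y,\lambda)+t\,h(w)+4bt.$$
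This proves the increment bound.

Taking $w=0$ gives $\Psi(y,\lambda+t)\le\Psi(y,\lambda)+4bt$. Hence $e^{-V(y)}\le4b\int_1^\infty e^{-\Psi(y,\lambda)}d\lambda$. The integral bound follows from
$$\int e^{-\Psi(y,\lambda)}dy=\lambda^de^{-4b(\lambda-1)}\int e^{-\lambda h}\le e^{-2b(\lambda-1)}\int e^{-h}.$$

By (F1), $p(y)\le\|y\|_1$. So $V(y)\le5b\|y\|_1$, and a minimizing $\lambda$ lies in $[1,2+2\|y\|_1]$. Run ternary search on this interval, discarding the left third on ties, including ties at $+\infty$. Once the interval has length at most $\delta/(4b)$, return the value at its right endpoint.

If $\mathcal C$ missed a point of $B(0,1)$, it would lie in a halfspace of Gaussian measure less than $0.85$. So under (F2) the gauge $p$ is $1$-Lipschitz and $p(G)$ has median at most $1$. Gaussian concentration gives (13). ∎

In particular, $\pi\le2\pi_V$. Let $\hat V$ be the deterministic approximation of $V$ with $\delta=\xi$. For $\beta\in[0,1]$, put
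$$F_\beta(y)=\beta\hat V(y)+(1-\beta)|y|^2/2,\qquad\hat\pi_\beta\propto e^{-F_\beta}.$$
Let $P_\beta$ be the following $\hat\pi_\beta$-reversible kernel. It holds with probability $1/2$. Otherwise it draws $G$ and holds if $|G|^2>10d$. In the remaining case it proposes $y+G/(5b)$ and applies the Metropolis rule.

**Lemma 5.4.** *In a good frame, $P_\beta$ has inverse spectral gap $\tilde O(d^2/(1-\beta))$ for $\beta<1$. There is also a fixed $n_0=\tilde O(d^3)$ such that*
$$\|P_1^n(y,\cdot)-\hat\pi_1\|_{\rm TV}\le e^{-2d\ell}\qquad\text{for all } y\in K,\ n\ge n_0.\tag{14}$$

**Proof.** For every $y$, with probability at least $0.3$ we have $G\in\mathcal C$, $\langle y,G\rangle\le0$ and $|G|^2\le10d$. On this event the proposal raises $F_\beta$ by at most $2$. So the chain moves with probability at least $1/50$.

We compare nearby points as in [ALPW24]. If $F_\beta(y)\le F_\beta(y')$, every proposed point is at least as likely to be accepted from $y'$ as from $y$. The proposal sub-density is radially decreasing. The positive part of the difference of its two translates therefore has integral equal to its mass in a slab of width $|y-y'|$. It follows that
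$$\|P_\beta(y,\cdot)-P_\beta(y',\cdot)\|_{\rm TV}\le1-\tfrac1{50}+b|y-y'|.$$

The standard conductance bound [LS93, ALPW24] is as follows. If a lazy reversible chain has constant overlap at distance $\Delta$, and its stationary law has Cheeger constant $\psi$, then its gap is $\Omega(\min\{1,\Delta\psi\}^2)$. Here $\Delta=1/(100b)$.

The law $\hat\pi_\beta$ is within a factor $e^{\xi}$ of the log-concave law obtained by replacing $\hat V$ with $V$. That law has covariance at most $(1-\beta)^{-1}I$ if $\beta<1$, and at most $s^2I$ if $\beta=1$. By (T2) we get the stated gap, and inverse gap $\tilde O(d^2)$ for $P_1$.

For $y\in K$, (12) and Lemma 5.3 give $\hat\pi_1(y)\ge e^{-O(d\ell)}$. The law after the first move from $y$ has density relative to $\hat\pi_1$ at most $50(5b)^d/\hat\pi_1(y)=e^{O(d\ell)}$. Thus the distance in (14) is at most
$$0.98^{\lfloor n/2\rfloor}+e^{O(d\ell)}(1-\mathrm{gap})^{n/2}.\qquad∎$$

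The next lemma lets us simulate (3). Its proof uses the proximal sampler [LST21] with an approximate rejection step, in the manner of [GLL22].

**Lemma 5.5.** *Assume (F2). For every $v$, one can sample within TV distance $e^{-c\ell^2}$ of $\lambda\propto\exp(-V(x)-|x-v|^2/(2s^2))$ using $\tilde O(d^2)$ evaluations of $V$ to accuracy $e^{-\ell^2}$.*

**Proof.** Let $t=(5b(1+\ell))^{-2}$. One step of the proximal sampler draws $y=x+\sqrt t\,G$, and then draws $x'$ with density $\propto\lambda(x')e^{-|x'-y|^2/(2t)}$. Since $\lambda$ is $s^{-2}$-strongly log-concave, each step divides the $W_2$ distance to $\lambda$ by at least $1+t/s^2$ [LST21, CCSW22].

The mode of $\lambda$ is within $5bs^2$ of $v$, so $W_2(\delta_v,\lambda)\le e^{O(\ell)}$. Starting from $v$, after $O(\ell^2s^2/t)=\tilde O(d^2)$ steps the distance is at most $e^{-\ell^2}$. One more step gives TV distance at most $e^{-\ell^2}/\sqrt t$.

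The law of $x'$ is proportional to $e^{-V}$ times an explicit Gaussian $N(m,t'I)$ with $t'\le t$. Propose $x'$ from this Gaussian and accept with probability $\min\{1,e^{\Delta-1}\}$, where $\Delta=V(m)-V(x')$. By Lemma 5.3,
$$\mathbb P\big(|\Delta|>(1+u)/(1+\ell)\big)\le2e^{-u^2/2}.$$
Hence the acceptance probability is at least $c$, and $\mathbb E[e^\Delta;\Delta>1]\le e^{-c\ell^2}$. The accepted point thus has TV error $O(e^{-c\ell^2})$. Stopping after $\ell^2$ proposals and using approximate values of $V$ add errors of the same form. Summing over the $e^{O(\ell)}$ steps proves the lemma. ∎

### 5.5 Certifying a frame

In a given frame, let $\rho$ be the law of $y/s$ for $y\sim\pi_V$.

> **Algorithm 2 (Certified frame).**
> 1. Run the rounding algorithm on $\pi$. Return $\bot$ unless $T$ is invertible and $(z,S)$ satisfies (F1), where $S=T^{-1}/(C_1\ell)$.
> 2. Draw $N$ standard Gaussians. Return $\bot$ if more than $N/20$ of them lie outside $\mathcal C$.
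> 3. Run $P_1$ for $n_0$ steps from $0$. Let $x_0$ be the endpoint divided by $s$.
> 4. Using Lemma 5.5, simulate $N$ independent copies of (3) with this $x_0$, up to time $J_0+J$. Return $\bot$ if $V$ is ever needed at a point of norm above $e^{\ell^2}$.
> 5. Return the frame if $\frac1N\sum_iX_j^{(i)}X_j^{(i)\top}\preceq\eta^6I$ for all $J_0\le j\le J_0+J$. Otherwise return $\bot$.

Besides the rounding call, this always uses at most $\tilde O(d^3)$ queries.

**Lemma 5.6 (Soundness).** *Algorithm 2 returns a frame that is not good with probability at most $e^{-2d\ell}$.*

**Proof.** Condition on the frame from line 1. If (F2) fails, line 2 is passed with probability at most $e^{-N/200}$, by Hoeffding's inequality. So assume that (F2) holds and (F3) fails, and condition also on $x_0$.

We claim that the ideal chain (3) violates (4). Since $\pi_V(K)\ge1/2$, facts (T1) and (T2) give $C_P(q)\le e^{O(\ell)}$. Since $\log q$ is $5bs$-Lipschitz, $\mathcal I_0\le2d+2(5bs)^2\le e^{O(\ell)}$. If (4) held, Theorem 2.4 with $\Lambda=3\ell^2$ would give, at $j=J_0+J$,
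$$\|\mathrm{Law}(Y_j)-q\|_{\rm TV}^2\le\mathrm{Var}_q\sqrt{u_j}\le\tfrac14C_P(q)\,\mathcal I_j\le e^{O(\ell)-\ell^2/24}\le0.01 .$$
Then $X_j$ would be within TV distance $0.1$ of $\rho$. By (4) and Chebyshev's inequality, $\rho(|\langle x,u\rangle|\le2\eta)\ge0.65$ for every unit $u$. By (T1), $\mathbb E_\rho xx^\top\preceq C\eta^2I\preceq I$. This is (F3), a contradiction.

So there are a time $j\in[J_0,J_0+J]$ and a unit vector $u$, both fixed before line 4, such that $\Xi=\langle X_j,u\rangle^2$ has mean greater than $\eta^2$. By (8), $C_P(X_j)\le2+2\eta(J_0+J)\le1/\eta$. Hence $\mathrm{Var}\,\Xi\le4\,\mathbb E\Xi/\eta$, and the Paley–Zygmund inequality gives
$$\mathbb P(\Xi\ge\eta^2/2)\ge\eta^3/20.$$

Ignore the norm cutoff in line 4, which can only cause rejection. By Lemma 5.5, each simulated copy has $\Xi\ge\eta^2/2$ with probability at least $\eta^3/40$, independently of the others. Except with probability $e^{-N\eta^3/320}\le e^{-2d\ell}$, at least $N\eta^3/80$ copies do. The empirical second moment in direction $u$ is then at least $\eta^5/160>\eta^6$, and line 5 rejects. ∎

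**Lemma 5.7 (Completeness).** *Algorithm 2 returns a good frame with probability at least $1/2$.*

**Proof.** By (12) the rounding algorithm applies. Condition on its success, which has probability at least $3/4$. Let $X\sim\pi$ have mean $m$ and covariance $\Sigma$ in the coordinates of (12).

*The frame is good.* Let $E=\{f\le b\}$. By (T1), $f(m)\le\mathbb Ef(X)\le d+3$, so $\pi(E)\ge1-3/C_0$. In isotropic coordinates, conditioning on $E$ changes the first two moments of each unit linear functional by $O(C_0^{-1/2})$, by the fourth-moment bound. Applying (T1) to the conditioned law gives
$$m+0.9\,\Sigma^{1/2}B(0,1)\subseteq E.$$
By (2), $|\Sigma^{-1/2}(z-m)|\le2^{-1/2}<0.72$. Thus $z\in m+0.8(E-m)$, and so $z+0.2(E-m)\subseteq E$. It follows that $f(z)\le b$ and $p(y)\le5p_0(Sy)$, where $p_0$ is the gauge of $E-m$.

Convexity gives $p_0(X-m)\le1+2f(X)/b$, so $\mathbb Ep_0(X-m)\le2$. By (T4), $\mathbb Ep_0(\Sigma^{1/2}G)\le C\log d$. Since $T^{-1}T^{-\top}\preceq2\Sigma$, Jensen's inequality yields
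$$\mathbb Ep(G)\le C\log d/(C_1\ell)\le0.01.$$
Hence $\mathbb P(G\in\mathcal C)\ge0.99$. As in Lemma 5.3, this also gives $\pm e_i\in\mathcal C$.

For a unit vector $u$, (12) shows that the laws of $(1-1/d)X\pm u/d$ are at most $C\pi$. Their means in direction $u$ differ by $2/d$, so $u^\top\Sigma u\ge c/d^2$. Therefore $\|S^{-1}\|_{\rm op}\le Cd\ell\le e^{3\ell}$, and (F1) holds.

Finally, in frame coordinates $\mathbb E_\pi yy^\top\preceq C\ell^2I$. Since $\pi\le2\pi_V$, fact (T1) gives $\mathbb E_{\pi_V}yy^\top\preceq C\ell^2I$. This proves (F3), and also
$$\mathbb E_\rho xx^\top\preceq C\ell^2\eta^8I\preceq\tfrac12\eta^7I.\tag{15}$$

*The tests are passed.* Line 2 rejects with probability at most $0.01$. By Lemmas 5.4 and 5.5, at a cost of $0.02$ in probability we may assume that $x_0\sim\rho$ and that the copies are simulated exactly. The norm cutoff is reached with probability at most $0.01$. Indeed, in frame coordinates all points arise from $e^{O(\ell)}$ convex combinations and Gaussian increments of scale at most $s$.

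Each copy is now stationary, and $C_P(q)\le2$ by (15) and (T2). Apply (9) repeatedly with $\Gamma=2$, for which $\theta\le1-\eta/2$. For $j\ge J_0$ this gives
$$\mathbb E\big\|\mathbb E[X_jX_j^\top\mid x_0]-\mathbb E_\rho xx^\top\big\|_F^2\le e^{-\ell^2/2}\,\mathbb E_\rho|x|^4\le Cd^2e^{-\ell^2/2}.$$
So with probability at least $0.99$ over $x_0$, we have $\mathbb E[X_jX_j^\top\mid x_0]\preceq\eta^7I$ at all tested times. By (15), (T1) and a union bound, with probability at least $0.99$ every $|X_j^{(i)}|^2$ is at most $d\eta^6$.

We use the matrix Chernoff bound [Tro12] in the following form. A sum of independent positive semidefinite matrices of norm at most $B$, whose mean has norm at most $t/6$, has norm above $t$ with probability at most $d\,2^{-t/B}$. Apply it conditionally on $x_0$ to the outer products truncated at $B=d\eta^6$, with $t=N\eta^6$. Summed over $j$, the failure probability is at most $(J+1)d\,2^{-N/d}\le0.01$.

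The overall success probability is at least $\frac34\cdot0.9>\frac12$. ∎

### 5.6 Constructing the three samplers

In any frame, put $\alpha(y)=e^{\hat V(y)-\xi-h(y)}$. By Lemma 5.3, $0\le\alpha\le1$, and $\alpha>0$ exactly on $K$. Moreover,
$$\alpha\hat\pi_1=\bar\alpha\,\pi,\qquad\text{where }\ \bar\alpha=\int\alpha\,d\hat\pi_1\ge e^{-\xi}/2\ge0.49.\tag{16}$$

**Lemma 5.8.** *Conditions (a) and (b) of Theorem 2.3 can be met with $\kappa=1/10$. Each sample uses one rounding call and at most $\tilde O(d^3)$ further queries.*

**Proof.** From $x\in K$, run Algorithm 2. If it returns a frame, draw $y\sim P_1^{2n_0}(x,\cdot)$ in that frame and *accept* $y$ with probability $\alpha(y)$. The kernel $Q$ moves to $y$ upon acceptance, and stays at $x$ otherwise. To sample $\mu$, draw $x$ from the uniform law $\mu_0$ on the unit ball in (12) and do the same, but output $\bot$ unless $y$ is accepted.

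In every frame, the accepted flow is
$$\pi(dx)P_1^{2n_0}(x,dy)\alpha(y)=\bar\alpha^{-1}\alpha(x)\alpha(y)\,\hat\pi_1(dx)P_1^{2n_0}(x,dy).$$
This is symmetric, so the step preserves $\pi$ whether or not the frame is good.

Suppose the frame is good and $x\in K$. By (14), $P_1^{n_0}(x,\cdot)\ge g\hat\pi_1$ for some $0\le g\le1$ with $\int g\,d\hat\pi_1\ge1-e^{-2d\ell}$. Reversibility gives $P_1^{2n_0}(x,\cdot)\ge(P_1^{n_0}g)\hat\pi_1$. By (14) again, $P_1^{n_0}g\ge1/2$ on $K$. So by (16), the accepted point has sub-probability law at least $0.24\pi$. Lemma 5.7 now gives $Q(x,\cdot)\ge\pi/10$ and $\mu\ge\pi/10$.

For the upper bound, (12) gives $\mu_0\le e^{3+d\ell}\pi$. Hence $u=d\mu_0/d\hat\pi_1\le3e^{3+d\ell}$. In a good frame, (14) gives $P_1^{2n_0}u\le3/2$ on $K$, so the accepted point has law at most $\frac32\pi$. In any other frame, invariance bounds that law by $e^{3+d\ell}\pi$. By Lemma 5.6,
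$$\mu\le\big(\tfrac32+e^{-2d\ell}e^{3+d\ell}\big)\pi\le2\pi.\qquad∎$$

For (c) we use Neal's annealed importance sampling and its reversal [Nea96, Nea01]. As in Gaussian cooling [CV18], the Gaussian factor controls the mixing time at each stage.

**Lemma 5.9.** *Condition (c) of Theorem 2.3 can be met with $\kappa=1/10$. Each sample uses, in expectation, $O(1)$ rounding calls and $\tilde O(d^3)$ further queries.*

**Proof.** Both $\mathbb F$ and $\mathbb B_x$ begin by repeating Algorithm 2 until it returns a frame. This frame is part of $\omega$, and it is good with probability at least $1/2$.

Let $k=d\ell^{33}$. For $1\le i<k$, let $\mathsf M_i=P_{i/k}^{n_i}$, where $n_i=\tilde O(d^2k/(k-i))$ is $2\ell^2$ times the inverse-gap bound of Lemma 5.4, rounded up. Then $\sum_in_i=\tilde O(d^3)$. A path is a sequence $(y_0,\dots,y_{k-1})$ with endpoint $z+Sy_{k-1}$.

* Under $\mathbb F$, draw $y_0\sim N(0,I)=\hat\pi_0$, and then $y_i\sim\mathsf M_i(y_{i-1},\cdot)$ in increasing order of $i$.
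* Under $\mathbb B_x$, set $y_{k-1}=S^{-1}(x-z)$, and then draw $y_{i-1}\sim\mathsf M_i(y_i,\cdot)$ in decreasing order of $i$.

*The identity.* Fix any frame. Let $U(y)=\hat V(y)-|y|^2/2$ and $\mathcal Z(\beta)=\mathbb Ee^{-\beta U(G)}$. Let $\hat{\mathbb B}$ be the backward law started from $\hat\pi_1$. Reversibility of each $\mathsf M_i$ gives
$$\frac{d\hat{\mathbb B}}{d\mathbb F}=\prod_{i=0}^{k-1}\frac{\hat\pi_{(i+1)/k}(y_i)}{\hat\pi_{i/k}(y_i)}=\frac{\exp(-\frac1k\sum_iU(y_i))}{\mathcal Z(1)} .$$
By (16), starting from $\pi$ instead multiplies this density by $\alpha(y_{k-1})/\bar\alpha$. Let $\gamma_0$ be the standard Gaussian density at the origin, and define
$$W=\gamma_0^{-1}e^{\xi-f(z)}\,|\det S|\;\alpha(y_{k-1})\exp\Big(-\frac1k\sum_iU(y_i)\Big).$$
The resulting density is exactly $W/Z$, with $Z=\int e^{-f}$. This constant is the same in every frame, so the identity survives averaging over frames.

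*The overlap.* Fix a good frame. The function $\mathcal E(\beta)=\mathbb E_{\hat\pi_\beta}U=-(\log\mathcal Z)'(\beta)$ is nonincreasing. Lemma 5.3 gives $\mathcal E(0)\le Cd$ and $\mathcal Z(-1/k)\le e$. Condition (F3) gives $\mathcal E(1)\ge-b-s^2d$. Hence
$$\frac{\mathcal E(0)-\mathcal E(1)}k\le10^{-4},\qquad\frac{\mathcal Z(1)}{\mathcal Z(1-1/k)}\le e.$$
By log-convexity of $\mathcal Z$, for $0\le\beta\le1-1/k$,
$$1+\chi^2(\hat\pi_\beta\|\hat\pi_{\beta+1/k})=\frac{\mathcal Z(\beta-1/k)\,\mathcal Z(\beta+1/k)}{\mathcal Z(\beta)^2}\le e^2 .$$
The choice of $n_i$ and induction now show that, under $\mathbb F$, the law of $y_i$ is within TV distance $ke^{-\ell^2}$ of $\hat\pi_{i/k}$.

We have $|U(y)|\le C(d^2+|y|^2)$. Under $\mathbb F$, $|y_i|\le|y_0|+\tilde O(d^3)$. Also, $\hat\pi_{i/k}$ is within a factor $e^\xi$ of a $(1/k)$-strongly log-concave law with mode in $B(0,5bk)$. So $U$ has second moment $e^{O(\ell)}$ under both laws. Cauchy–Schwarz then gives $|\mathbb E_{\mathbb F}U(y_i)-\mathcal E(i/k)|\le10^{-4}$. Therefore
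$$\mathrm{KL}(\mathbb F\|\hat{\mathbb B})=\frac1k\sum_{i=0}^{k-1}\mathbb E_{\mathbb F}U(y_i)-\int_0^1\mathcal E(\beta)\,d\beta\le2\cdot10^{-4}.$$
By Pinsker's inequality, $\|\mathbb F-\hat{\mathbb B}\|_{\rm TV}\le0.01$. In this frame,
$$\mathbb E_{\mathbb F}\min\{1,W/Z\}\ge\int\alpha(y_{k-1})\min\{d\mathbb F,d\hat{\mathbb B}\}\ge\bar\alpha-0.01\ge0.48 .$$
Averaging over frames gives at least $0.24$. ∎

### 5.7 Proofs of Theorems 2.1 and 2.2

We again write $\pi$ for the untruncated target and $\pi_K$ for its restriction to $K$.

**Proof of Theorem 2.1.** Normalize the input using Lemma 5.1. By Lemmas 5.8 and 5.9, Theorem 2.3 applies to $\pi_K$ with $\kappa=1/10$. Apply Lemma 5.2 to the output of Algorithm 1, and repeat independently until the result is not $\bot$. The result has law $\pi$, and the expected number of repetitions is at most two.

Conditionally on the past, each sampler call has expected cost $O(1)$ rounding calls plus $\tilde O(d^3)$ queries. The expected number of calls is $O(1)$, so the same bound holds for the total. Outside the rounding algorithm, the dominant arithmetic cost is the $O(d^2)$ operations per query needed to change coordinates. ∎

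**Proof of Theorem 2.2.** By Lemma 5.8, $Q(x,\cdot)=0.1\,\pi_K+0.9\,Q'(x,\cdot)$ for a $\pi_K$-invariant Markov kernel $Q'$. The normalized measure $\bar\mu=\mu/\mu(K)$ is at most $20\pi_K$. Thus
$$(1-0.9^k)\pi_K\le\bar\mu Q^k\le(1+20\cdot0.9^k)\pi_K .$$
Choose $k=O(\log(2/\varepsilon))$ so that $\mathrm d_\infty(\bar\mu Q^k,\pi_K)\le\varepsilon/4$.

A *round* samples $\mu$, applies $Q^k$, and then applies Lemma 5.2. It fails if $\bot$ appears. A round uses $\tilde O(d^3)\log(2/\varepsilon)$ queries and succeeds with probability at least $c$. Randomized maps preserve inequalities between measures. So, conditional on success, the output is within infinity-distance $\varepsilon/2$ of $\pi$.

Output the result of the first successful round. If $C(d\ell+\log(1/\varepsilon))$ rounds all fail, output a point from $\mu_0$. Lemma 5.2 implies $\pi(K)\ge1/2$, so $\mu_0\le2e^{3+d\ell}\pi$. For large $C$, this fallback increases the infinity-distance by at most $\varepsilon/2$. Let $\tau$ be the number of rounds. ∎

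## 6 Proof of the application to differentially private optimization

**Proof of Corollary 2.5.** Subtract $F_i(0)$ from each loss, so that $|F_i|\le LR$ on $K$. Let $f=\varepsilon F/(4LR)$ on $K$, and $f=+\infty$ elsewhere. Then (1) holds with $H=1+\varepsilon n$, and Theorem 2.1 samples exactly from $\pi\propto e^{-f}$ at the stated cost.

Replacing one data point changes $f$ by at most $\varepsilon/2$ on $K$. It therefore changes the normalized density by a factor of at most $e^\varepsilon$. The risk bound is the inequality $\mathbb E_\pi f\le\inf f+d$ from (T1). ∎

## 7 Conclusion, limitations, and future work

For log-concave distributions in general position, an exact sample can be drawn within the best query bound known for an approximate one, up to logarithmic factors. We have not determined the optimal exponent. By [Vem26] it lies between $2$ and $3$, as it does for TV sampling.

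Our bound is also cubic for inputs that are already rounded, and for each additional sample. In both cases TV sampling is faster. Barrier methods likewise give better arithmetic bounds for TV sampling on polytopes with few facets [GSTY26].

The logarithmic factors here are large and have not been optimized. Exactness refers to the real-arithmetic model. Corollary 2.5 concerns the privacy of the output and makes no claim about the privacy of the running time.

## References

* [AGT92] S. Asmussen, P. Glynn, H. Thorisson. Stationarity detection in the initial transient problem. *ACM TOMACS*, 1992.
* [AK91] D. Applegate, R. Kannan. Sampling and integration of near log-concave functions. *STOC*, 1991.
* [ALPW24] C. Andrieu, A. Lee, S. Power, A. Wang. Explicit convergence bounds for Metropolis Markov chains. *Ann. Appl. Probab.*, 2024.
* [BGL14] D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.
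* [BGVV14] S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou. *Geometry of Isotropic Convex Bodies*. AMS, 2014.
* [BK25] P. Bizeul, B. Klartag. Distances between non-symmetric convex bodies: optimal bounds up to polylog. arXiv:2510.20511.
* [BST14] R. Bassily, A. Smith, A. Thakurta. Private empirical risk minimization. *FOCS*, 2014.
* [CCSW22] Y. Chen, S. Chewi, A. Salim, A. Wibisono. Improved analysis for a proximal algorithm for sampling. *COLT*, 2022.
* [CV18] B. Cousins, S. Vempala. Gaussian cooling and $O^*(n^3)$ algorithms for volume and Gaussian volume. *SIAM J. Comput.*, 2018.
* [GLL22] S. Gopi, Y. T. Lee, D. Liu. Private convex optimization via exponential mechanism. *COLT*, 2022.
* [GLMP24] A. Göbel, J. Liu, P. Manurangsi, M. Pappik. Perfect sampling from rapidly mixing Markov chains. arXiv:2410.00882.
* [GSTY26] A. Gu, B. Shi, K. Tian, H. Yang. Polytope sampling at the speed of isoperimetry. arXiv:2610.23775.
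* [HT10] M. Hardt, K. Talwar. On the geometry of differential privacy. *STOC*, 2010.
* [Hub16] M. Huber. Nearly optimal Bernoulli factories for linear functions. *Combin. Probab. Comput.*, 2016.
* [Kla23] B. Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. *Ars Inveniendi Analytica*, 2023.
* [KV25] Y. Kook, S. Vempala. Sampling and integration of logconcave functions by algorithmic diffusion. *STOC*, 2025.
* [KV26] Y. Kook, S. Vempala. Thin-shell stability of Gaussian cooling: logconcave sampling with sesteric complexity from a cold start. arXiv:2609.15884.
* [KZ25] Y. Kook, M. Zhang. Rényi-infinity constrained sampling with $d^3$ membership queries. *SODA*, 2025.
* [LDL14] A. Lee, A. Doucet, K. Łatuszyński. Perfect simulation using atomic regeneration with application to sequential Monte Carlo. arXiv:1407.5770.
* [LPST26] Y. P. Liu, R. Peng, A. Stepin, C. Tang. Near-optimal oracle bounds for isotropic rounding. arXiv:2610.06706.
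* [LS93] L. Lovász, M. Simonovits. Random walks in a convex body and an improved volume algorithm. *Random Struct. Algorithms*, 1993.
* [LST21] Y. T. Lee, R. Shen, K. Tian. Structured logconcave sampling with a restricted Gaussian oracle. *COLT*, 2021.
* [LV06] L. Lovász, S. Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. *FOCS*, 2006.
* [LV07] L. Lovász, S. Vempala. The geometry of logconcave functions and sampling algorithms. *Random Struct. Algorithms*, 2007.
* [MT07] F. McSherry, K. Talwar. Mechanism design via differential privacy. *FOCS*, 2007.
* [MV22] O. Mangoubi, N. K. Vishnoi. Sampling from log-concave distributions with infinity-distance guarantees. *NeurIPS*, 2022. arXiv:2111.04089.
* [MV23] O. Mangoubi, N. K. Vishnoi. Sampling from log-concave distributions over polytopes via a soft-threshold Dikin walk. arXiv:2206.09384.
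* [Nea96] R. Neal. Sampling from multimodal distributions using tempered transitions. *Stat. Comput.*, 1996.
* [Nea01] R. Neal. Annealed importance sampling. *Stat. Comput.*, 2001.
* [Nes05] Y. Nesterov. Lexicographic differentiation of nonsmooth functions. *Math. Program.*, 2005.
* [Tro12] J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*, 2012.
* [Vai96] P. Vaidya. A new algorithm for minimizing convex functions over convex sets. *Math. Program.*, 1996.
* [Vem26] S. Vempala. A nearly quadratic lower bound for linear optimization over convex bodies in the membership oracle model. arXiv:2609.30215.
* [Wib25] A. Wibisono. Mixing time of the proximal sampler in relative Fisher information via strong data processing inequality. *COLT*, 2025.
* [Wil00] D. B. Wilson. How to couple from the past using a read-once source of randomness. *Random Struct. Algorithms*, 2000.
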